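# A Böcker–Dress theorem for networks of every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böcker and Dress proved that a symbolic map is explained by a labelled tree if and only if all its restrictions to at most four points are. We extend this to phylogenetic networks of every level. A map is explained by a binary level-$k$ network if and only if all its restrictions to $O(k^2)$ points are. The bound is independent of the number of colours, and its order is optimal. We also prove local conditions for non-binary networks, under both definitions of level in use. For the definition that counts hybrid vertices, we characterize the explainable maps exactly for every $k$. In all these models, finding a simplest explaining network is fixed-parameter tractable and NP-hard.

## 1. Introduction

A *symbolic map* (or *strudigram*) $S$ on a set $X$ of $n$ *points* gives each pair $xy$ a *colour* $\sigma(xy)$. A graph is a map with colours 0 and 1. We write $S[W]$ for the restriction to $W\subseteq X$.

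A *network* on $X$ is a directed acyclic graph with one root and leaf set $X$. The *cluster* $\mathrm{cl}(v)$ is the set of leaves descending from $v$. A network with labelled inner vertices *explains* $S$ if any two leaves $x,y$ have a unique minimal common ancestor $\mathrm{lca}(x,y)$, and its label is $\sigma(xy)$.

Let $h(N)$ be the number of *hybrids* of $N$, that is, vertices of in-degree at least two. The *reticulation number* is
$$r(N)=|E(N)|-|V(N)|+1=\sum_{v\text{ inner}}(\operatorname{outdeg}v-1)-|X|+1. \tag{1}$$
The corresponding *levels* $h^*(N)$ and $r^*(N)$ are the maxima of $h$ and $r$ over the blocks (biconnected components) of $N$.

Write $h(S),h^*(S),r(S),r^*(S)$ for the minima over all networks explaining $S$. Write $\beta(S)$ and $\beta^*(S)$ for the minima of $r$ and $r^*$ over *binary* networks, meaning those with out-degrees at most two. In-degrees can always be resolved at no cost, so $\beta^*$ is the usual level of binary phylogenetic networks. The level used in [6, 7] is $h^*$. Galled trees correspond to $r^*\le1$.

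### Previous results

* **Level 0.** A map is explained by a tree if and only if it has no *bad set*: a triangle with three colours, or four points on which some colour class is the path $P_4$ [1, 2].
* **Galled trees.** Hellmuth and Scholz characterized the graphs with $r^*\le1$ [3] and found their 25 forbidden induced subgraphs [4]. Lindeberg, Scholz and Hellmuth [5] gave a structural characterization and a polynomial algorithm for any number of colours.
* **Level 1.** Lindeberg, Scholz, Wieseke and Hellmuth [6] proved that a graph has $h^*\le1$ if and only if each primitive induced subgraph becomes a cograph after deleting one vertex. They recognize these graphs in linear time.

The authors of [5] ask for a characterization at level $k$. They also ask how the size of forbidden substructures depends on the number of colours, even for galled trees, and whether minimizing hybrids or vertices is NP-hard. I know of no earlier characterization, finite obstruction theorem or recognition algorithm for any level $k\ge2$. Minimum-level results are known when clusters are given as input [8, 9], but here the clusters are unknown.

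### New results

Throughout, $k\ge1$.

**Theorem A (local conditions).** *Let $\mu$ be any of the six parameters. There is a number $f(k)$, independent of the number of colours, such that $\mu(S)\le k$ if and only if $\mu(S[W])\le k$ whenever $|W|\le f(k)$.*

1. *For $r,r^*,\beta,\beta^*$ one can take $f(k)=(7k+6)(73k+42)+6$.*
2. *For $\beta,\beta^*$ and $k\ge9$, every valid $f(k)$ exceeds $\lfloor k/3\rfloor^2$.*
3. *For $h,h^*$ one can take $f(k)=2^{O(k^2)}$.*

Thus each class has finitely many minimal forbidden substructures, up to renaming colours.

Two points are *twins* if each other point sees both in the same colour. A *$k$-dismantling* deletes points one at a time until one remains, so that at most $k$ points have no twin at the moment they are deleted.

**Theorem B (structure).** *We have $h(S)\le k$ if and only if $S$ has a $k$-dismantling. We have $h^*(S)\le k$ if and only if every primitive restriction of $S$ has one.*

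For graphs and $k=1$, the second statement is the theorem of [6].

**Theorem C (algorithms).** *One can decide whether $\mu(S)\le k$, and construct a witnessing network, in time $2^{O(k\log k)}n^{O(1)}$ for $r,r^*,\beta,\beta^*$, and in time $2^{O(k^2)}n^{O(1)}$ for $h,h^*$. For $r$ and $\beta$ there is a kernel with at most $76k^2+11k$ points.*

**Theorem D (hardness).** *All six parameters are NP-hard to compute, and so is the least number of vertices of an explaining network. For $h,h^*,r,r^*$ and the number of vertices, this holds already for graphs.*

## 2. Preliminaries

A point $z\notin\{x,y\}$ *separates* $x,y$ if $\sigma(zx)\ne\sigma(zy)$. A *module* is a set in which no two points are separated by a point outside it. The union of two intersecting modules is a module, and the trace of a module on $W$ is a module of $S[W]$.

A map is *primitive* if it has at least three points and no module $M$ with $1<|M|<n$. Bad sets are primitive. A set is *tree-like* if it contains no bad set. By the tree theorem, a tree-like map with at least two points has twins, and it splits into two nonempty parts joined in a single colour.

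We use three elementary operations on networks.

* **Restriction.** Let $N|W$ arise by deleting all vertices with no descendant in $W\subseteq X$. It explains $S[W]$. Hence all six parameters are monotone under restriction.
* **Cleaning.** A vertex with only one child is never the lca of two leaves. Contracting it into that child increases neither the costs nor the maximum out-degree. A network without such vertices is *clean*.
* **Substitution** (compare [5]). Let $M$ be a module and $x\in M$. Take a network for $S[(X\setminus M)\cup\{x\}]$ and identify its leaf $x$ with the root of a network for $S[M]$. The result explains $S$, and its blocks are those of the two pieces. In particular, deleting one of two twins changes none of the six parameters.

Every block of a network has a unique top vertex, from which all its vertices descend [7]. All arcs entering a given vertex lie in one block.

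**Lemma 1.** *Let $\mu\in\{h,r,\beta\}$. If $S$ is primitive, then $\mu^*(S)=\mu(S)$. In general, $\mu^*(S)$ is the maximum of $\mu$ over the primitive restrictions of $S$, or $0$ if there are none. It suffices to consider at most $n$ restrictions, computable in polynomial time.*

*Proof.* Split $S$ repeatedly along nontrivial modules. By substitution and monotonicity, only the first assertion remains to be proved.

Let $S$ be primitive, and let $N$ attain $\mu^*(S)$ with the fewest vertices. Let $B$ be a block containing a cycle, with top vertex $w$. Let $D$ be the component of $N-w$ containing $B-w$.

All arcs between $w$ and $D$ lie in $B$, so they point into $D$. Thus the root is not in $D$, no arc leaves $D$, and every path into $D$ passes through $w$. Hence $D\cap X$ is a nonempty module.

If this module were a single leaf, we could replace $D$ by that leaf, contrary to minimality. So $X\subseteq D$, and minimality gives $V(N)=D\cup\{w\}$. Therefore $B$ is the only block containing the root. It follows that only one block contains a cycle, so the total cost of $N$ equals its level. ∎

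## 3. Counting hybrids

### 3.1 The characterization

A *$k$-layering* is a function $\lambda:X\to\{0,\dots,k\}$ such that each layer $X_i=\lambda^{-1}(i)$ is a tree-like module of $S[X_0\cup\dots\cup X_i]$. Layers may be empty.

**Proposition 2.** *The following are equivalent: (a) $h(S)\le k$; (b) $S$ has a $k$-layering; (c) $S$ has a $k$-dismantling.*

*Proof.* (a)⇒(b). List the root and the hybrids in topological order as $v_0,v_1,\dots$. Deleting all arcs that enter hybrids leaves trees $T_i$ rooted at $v_i$. Put $X_i=X\cap V(T_i)$.

The ancestors of $x\in X_i$ are its ancestors in $T_i$ together with the ancestors of $v_i$. So pairs in $X_i$ have their lca in $T_i$, and $X_i$ is tree-like. If $z\in X_j$ with $j<i$, then no vertex of $T_i$ is an ancestor of $z$. Hence $\mathrm{lca}(x,z)$ is the same for all $x\in X_i$.

(b)⇒(c). Twins within the highest nonempty layer are twins in the whole map. Shrink this layer to one point by deleting twins. Delete that point unless it is the only one left, and repeat.

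(c)⇒(a). Reverse the deletions. To add a twin, replace a leaf by a cherry. To add an arbitrary point $x$, replace every leaf $y$ by a new vertex labelled $\sigma(xy)$ with children $y$ and $x$ (compare the grafting construction of [6]). The new vertex is $\mathrm{lca}(x,y)$, the old lcas are unchanged, and the number of hybrids grows by at most one. ∎

With Lemma 1, this proves **Theorem B**. The last construction is binary, so all six parameters are finite.

### 3.2 Small witnesses

A *pin sequence* is a sequence of distinct points $y_1,\dots,y_m$ in which each $y_j$ with $j\ge3$ sees $y_1,\dots,y_{j-2}$ in one colour $c_j$, and sees $y_{j-1}$ in a different colour. For graphs these are the chains of [10].

Fix a point $p$, and write $y\to z$ if $z$ separates $y$ from $p$. The smallest module containing $p$ and $x$ consists of $p$ and all points reachable from $x$. Moreover, $p$ followed by any shortest path starting at $x$ is a pin sequence.

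**Lemma 3.** *Consider the map induced on a pin sequence $y_1,\dots,y_m$.*

1. *Five consecutive terms are never tree-like.*
2. *If it has a $k$-layering, then $m\le4(k+1)^2$.*
3. *A module containing two of $y_3,\dots,y_{m-2}$ contains all of them.*

*Proof.* If $i<j<m$, then $y_{j+1}$ separates $y_i,y_j$. So a module containing $y_i,y_j$ contains all terms after $y_j$.

(1) Consecutive terms form a pin sequence, so consider $y_1,\dots,y_5$. Suppose they split into two nonempty parts joined in colour $c$. The parts are modules, so $y_1,y_2$ lie in different parts. This forces $c_4=c_5=c$. Some $y\in\{y_1,y_2\}$ has $\sigma(yy_3)\ne c$. Then $y_4,y,y_5,y_3$ is an induced $P_4$ of colour $c$.

(2) If $\lambda(y_{j+1})<\lambda(y_j)$, then $y_j$ is the first term in its layer. So $\lambda$ decreases at most $k$ times along the sequence, and has at most $(k+1)^2$ constant runs. By (1), each run has at most four terms.

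(3) Such a module $M$ contains the last three terms. Suppose the last term $y_j$ outside $M$ has $j\ge3$. Then
$$c_{j+1}\ne\sigma(y_jy_{j+1})=\sigma(y_jy_{j+2})=c_{j+2}.$$
So $y_{j-2}$ and $y_{j-1}$ both separate $y_{j+1},y_{j+2}$, and they lie in $M$. But $y_j$ separates them, a contradiction. ∎

**Lemma 4.** *For $p\in V\subseteq X$ there is a largest tree-like module $M(V,p)$ of $S[V]$ containing $p$. For each $x\in V\setminus M(V,p)$ there is a set $W(V,p,x)\subseteq V$ of at most eight points such that no tree-like module of $S[W(V,p,x)\cup\{p,x\}]$ contains both $p$ and $x$. These sets are computable in polynomial time.*

*Proof.* A bad set in the union of two modules has two points in one of them. Being primitive, it then lies inside that module. So the union of two tree-like modules containing $p$ is a tree-like module.

For $x\notin M(V,p)$, the smallest module containing $p,x$ contains a bad set. If all points of the bad set other than $p$ are within two $\to$-steps of $x$, take the points after $x$ on shortest paths to them. Otherwise take the three points after $x$ on a shortest path of length three, and use Lemma 3(1). ∎

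### 3.3 A certifying algorithm

**Proposition 5.** *In time $2^{O(k^2)}n^{O(1)}$ one can find either a $k$-layering of $S$ or a set $Z$ with $|Z|\le9^{k^2+k}$ and $h(S[Z])>k$.*

*Proof.* We explore a search tree. A state consists of a set $I\subseteq\{1,\dots,k\}$ and distinct *pivots* $p_i$ for $i\in I$. Initially $I=\emptyset$.

In a given state, put $V_k=X$. For $i=k,\dots,1$, let $M_i=M(V_i,p_i)$ if $i\in I$ and $M_i=\emptyset$ otherwise, and put
$$V_{i-1}=(V_i\setminus M_i)\cup\{p_j:j\in I,\ j<i\}.$$
Then $V_0\subseteq\dots\subseteq V_k$, and $p_i\in V_i$ for $i\in I$.

Suppose $V_0$ is tree-like. Let $\lambda(x)$ be the largest $i$ with $x\in M_i$, or $0$ if there is none. The set $\{\lambda\le i\}$ lies in $V_i$, and for $i\ge1$ layer $i$ is the trace of $M_i$ on this set. So $\lambda$ is a $k$-layering, and we stop.

Otherwise we build a list of *guesses*.

* Fix a bad set in $V_0$, and list $(x,i)$ for each of its points $x$ and each $1\le i\le k$.
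* Whenever $(x,i)$ is listed with $i\in I$ and $x\in V_i\setminus M_i$, also list $(y,j)$ for all $y\in W(V_i,p_i,x)$ and $i<j\le k$.

Each guess $(x,i)$ with $i\notin I$ and $x$ not a pivot gives a child state, with new pivot $p_i=x$.

The number $g_i$ of guesses with second coordinate $i$ satisfies $g_i\le4+8\sum_{j<i}g_j$, so $g_i\le4\cdot9^{i-1}$. Each state therefore has fewer than $9^k/2$ guesses. The depth is at most $k$, so there are at most $9^{k^2}$ states.

Suppose no state succeeds, and let $Z$ be the set of all points occurring in guesses. Assume that $S[Z]$ has a $k$-layering $\lambda$. Take a state with $I$ as large as possible such that $\lambda(p_i)=i$ for all $i\in I$.

Call a guess $(x,i)$ of this state *correct* if $\lambda(x)=i$ and $x\in V_{i-1}$. The bad set is not contained in layer 0, so a correct guess exists. Choose one with $i$ largest. If $i\notin I$, then $x$ is not a pivot, and the corresponding child contradicts the choice of state. So $i\in I$.

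Since $\lambda(x)=i$, the point $x$ is not a pivot of smaller index. Thus $x\in V_i\setminus M_i$. Some $y\in W(V_i,p_i,x)$ has $j=\lambda(y)>i$, since otherwise the trace of layer $i$ would contradict Lemma 4. As $y\in V_i\subseteq V_{j-1}$, the guess $(y,j)$ is correct. This contradicts the choice of $i$. ∎

Together with Lemma 1 and Proposition 2, this proves **Theorem C for $h,h^*$** and **Theorem A(3) for $h$**.

**Proof of Theorem A(3) for $h^*$.** Call a set $Z$ with $h(S[Z])>k$ *fused in* $W\supseteq Z$ if every module of $S[W]$ containing two points of $Z$ contains $Z$. We claim that then $h^*(S[W])>k$.

If $S[W]$ is primitive, this follows from Lemma 1. Otherwise take a nontrivial module $M$. If $Z\subseteq M$, replace $W$ by $M$. If not, then $|M\cap Z|\le1$, and we delete all but one point of $M$ while keeping $Z$. In both cases every new module is the trace of an old one. So $Z$ remains fused, and the claim follows by induction.

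Now let $h^*(S)>k$. By Lemma 1 we may assume that $S$ is primitive. Take $Z$ from Proposition 5, and put $m=4(k+1)^2+5$. For all distinct $p,x,z\in Z$, primitivity gives a pin sequence $p,x,\dots,z$.

If all these sequences have fewer than $m$ terms, then $Z$ is fused in their union, which has at most $m|Z|^3$ points. Otherwise there is a pin sequence $y_1,\dots,y_m$. By Lemma 3, the set $\{y_3,\dots,y_{m-2}\}$ has $h>k$ and is fused in this sequence. Either way, some restriction to $2^{O(k^2)}$ points has $h^*>k$. ∎

## 4. Counting reticulations

In this section $\mu\in\{r,\beta\}$. We adapt the ideas of chain reduction [11] and network generators [8] to symbolic maps.

### 4.1 Ladders

A *ladder* of $S$ is a sequence of distinct points $x_1,\dots,x_m$ with labels $t(x_i)$ satisfying two conditions. First, $\sigma(x_ix_j)=t(x_i)$ for $i<j$. Second, every other point $z$ is either

* *uniform*: $\sigma(zx_i)$ does not depend on $i$; or
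* *below*: $\sigma(zx_i)=t(x_i)$ for all $i$.

Single points and intervals of ladders are ladders. Ladders remain ladders under restriction.

Suppose $S$ is twin-free and $m\ge2$. Consecutive labels differ, since otherwise the two points would be twins. So no point is both uniform and below. Some point is below, since otherwise $x_{m-1},x_m$ would be twins.

Whenever consecutive labels differ, the definition gives:

> **(L)** If $i<j$ and $t(x_i)=t(x_j)$, then $x_{i+1}$ separates $x_i,x_j$, and every point separating them lies between them on the ladder.

**Lemma 6.** *In a twin-free map, two ladders with a common consecutive pair $x,x'$ agree in points and labels from that pair onward, until one of them ends.*

*Proof.* Call the ladders $P,Q$, with labels $t,s$. In either ladder, the points separating $x,x'$ are exactly the later points and the points below. Such points exist, and they determine the labels of $x,x'$.

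Let $y$ and $y'$ be the next points of $P$ and $Q$. A point $z\notin\{x,x',y\}$ sees $y$ in colour $t(y)$ if it separates $x,x'$, and in colour $\sigma(zx)$ otherwise. The same holds for $y'$ with $s(y')$. If $y\ne y'$, then $t(y)=\sigma(yy')=s(y')$, so $y,y'$ are twins. Hence $y=y'$, and we repeat the argument with the pair $x',y$. ∎

So a ladder of length at least two is determined by its first two points and its length. All ladders of a twin-free map can therefore be listed in polynomial time.

**Lemma 7.** *Let $P,Q$ be ladders of a twin-free map. Remove from $P\cap Q$ its last point $p$ in the order of $P$ and its last point $q$ in the order of $Q$. List the remaining points in the order of $Q$ as $f_1,\dots,f_d$.*

1. *Each $f_i$ has the same label in $P$ and $Q$. Consecutive $f_i$ have different labels, and the $f_i$ occur in the same order in $P$.*
2. *If $d\ge4$, then $f_2,\dots,f_{d-1}$ is an interval of both ladders, and $P\cap Q$ contains the last point of $P$ or of $Q$.*

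*Proof.* (1) Let $t,s$ be the labels of $P,Q$, and let $y=f_i$. If $y$ precedes $p$ in $Q$, then $s(y)=\sigma(yp)=t(y)$. The case in which $y$ precedes $q$ in $P$ is symmetric. Otherwise the order is $q,y,p$ in $P$ and $p,y,q$ in $Q$, and
$$t(y)=\sigma(yp)=s(p)=\sigma(pq)=t(q)=\sigma(qy)=s(y).$$

If $f_i,f_{i+1}$ had equal labels, (L) would give a point strictly between them in both ladders. That point would be another $f_j$, which is impossible. Finally, $\sigma(f_if_{i+1})=t(f_i)\ne t(f_{i+1})$ shows that $f_i$ precedes $f_{i+1}$ in $P$.

(2) Suppose $z$ lies strictly between $f_i$ and $f_{i+1}$ in $Q$, where $2\le i\le d-2$. Then $z$ separates $f_{i-1},f_i$ but does not separate $f_{i+1},f_{i+2}$. On the other hand, $z=p$ or $z\notin P$. So $z$ sees every $f_j$ in the label of $f_j$, or sees them all in one colour. Both are impossible.

Thus $f_2,\dots,f_{d-1}$ is an interval of $Q$, and by symmetry of $P$. The last assertion follows from Lemma 6. ∎

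### 4.2 Ladders in a network

Call a leaf *pendant* if it has in-degree one. A *side* of $N$ is a directed path $u_1,\dots,u_m$ in which each $u_i$ has in-degree one, out-degree two, and a pendant child $x_i$. The $x_i$, labelled as their parents, form a ladder. Indeed, any other leaf is below if it descends from $u_m$, and is uniform otherwise.

**Lemma 8.** *Let a clean network $N$ with $r(N)\le k$ explain a twin-free map $S$.*

1. *All but at most $3k$ leaves lie on at most $4k$ disjoint sides. In particular, $X$ can be partitioned into at most $7k$ ladders.*
2. *Every ladder $P$ of $S$ with more than $19k$ points contains a leaf $y$ on a side whose parent $u$ has the following property: $\mathrm{cl}(u)\setminus P$ is exactly the set of points below $P$.*

*Proof.* (1) Assume $n\ge2$. Each vertex has at most one pendant child, since two would be twins. Delete the pendant leaves to obtain a graph $K$. Its sinks are hybrids, and there are at most $k$ hybrids. Since
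$$\sum_{v\in K}(\operatorname{outdeg}_Kv-1)=r(N)-1,$$
at most $2k-1$ vertices have out-degree at least two in $K$.

Call these vertices, the hybrids and the root *special*. There are at most $3k$ special vertices, and at most $4k$ arcs enter them. The other vertices of $K$ form sides, each followed by one of these arcs. Every leaf outside these sides is special or is the pendant child of a special inner vertex.

(2) Some side $Q$ carries at least five points of $P$. Take $f_1,f_2,f_3$ from Lemma 7. Let $y=f_2$, with parent $u$, and let $z\notin P$. If $z$ descends from $u$, it separates $f_1,f_2$, so it is below $P$. Otherwise it does not separate $f_2,f_3$, so it is not below $P$. ∎

**Lemma 9 (shortening).** *Let $P=x_1,\dots,x_m$ be a ladder of a twin-free map $S$, with $m\ge19k+3$. Delete $x_3$ if $t(x_2)\ne t(x_4)$, and delete $x_3,x_4$ otherwise. The resulting map $S'$ is twin-free, and it is primitive if $S$ is. Moreover, $\mu(S')\le k$ if and only if $\mu(S)\le k$.*

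*Proof.* The shortened ladder $P'$ has more than $19k$ points, and its consecutive labels differ. Let $M$ be a module of $S'$ with $|M|\ge2$.

*Case 1: $|M\cap P'|\le1$.* Some consecutive pair of $P'$ avoids $M$, so all points of $M\setminus P$ see $P$ identically. Suppose $x_i\in M$ and $z\in M\setminus P$.

* If $z$ is uniform, then $i\le2$, since otherwise $x_1$ or $x_2$ separates $x_i,z$. Comparing with $x_m$ shows that $z$ sees $P$ in colour $t(x_i)$.
* If $z$ is below, then $i\ge m-1$, since otherwise $x_{m-1}$ or $x_m$ separates $x_i,z$.

In neither situation does a deleted point separate $x_i,z$. So $M$ is a module of $S$.

*Case 2: $|M\cap P'|\ge2$.* By (L), $M$ contains two ladder points with different labels. It therefore contains every point below $P$, and $|M|\ge3$.

Let $x$ be the first point of $P'$ in $M$. Its successor $x'$ separates $x$ from a point below, and all later points separate $x,x'$. So $M\cap P'$ is a final segment of $P'$. If $x\in\{x_1,x_2\}$, adding the deleted points to $M$ gives a module of $S$. Otherwise $M$ contains no uniform point, because $x_1$ or $x_2$ would separate it from $x_m$. Then $M$ itself is a module of $S$.

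These two cases prove the assertions about twins and primitivity.

Now suppose $\mu(S')\le k$. Apply Lemma 8(2) to $P'$ and a clean witnessing network, obtaining $y$ and $u$. Restrict the network to $(X\setminus P)\cup\{y\}$. Replace $u$ and $y$ by a side $u_1,\dots,u_m$ carrying all of $P$, with $u_i$ labelled $t(x_i)$.

The lca of $x_i$ with a later ladder point, or with a point below $P$, is $u_i$. Its lca with a uniform point $z$ is the old $\mathrm{lca}(y,z)$. All other lcas are unchanged. So the new network explains $S$. It has $r\le k$, and it is binary if the old one was. The converse follows from monotonicity. ∎

**Proof of Theorem C for $r,r^*,\beta,\beta^*$.** By Lemma 1 it suffices to treat $r$ and $\beta$. Delete twins and shorten ladders until the map is twin-free and every ladder has at most $19k+2$ points. This takes polynomial time. By Lemma 8, we may reject if more than $3k+4k(19k+2)=76k^2+11k$ points remain.

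Otherwise, a clean solution is specified by:

* a directed multigraph with at most $3k$ special vertices and $4k$ arcs;
* at most one point for each special vertex;
* a possibly empty ladder for each arc.

By Lemma 6 there are only $k^{O(1)}$ ladders, so there are $k^{O(k)}$ candidates. For each candidate, check that it is a network of the required kind with unique lcas, and that pairs with the same lca have the same colour. A solution lifts to $S$ by Lemma 9 and substitution. ∎

### 4.3 Minimal obstructions

**Lemma 10.** *A primitive map with $n\ge5$ points has a primitive proper restriction with at least $n-3$ points. The same holds with "twin-free" in place of "primitive".*

*Proof.* Ehrenfeucht and Rozenberg [12] proved that such a primitive map has a primitive restriction with $n-1$ or $n-2$ points.

Let $S$ be twin-free, and let $S[W]$ be a largest twin-free proper restriction. Suppose $|W|\le n-4$. Each $v\notin W$ has a twin $u(v)\in W$ in $S[W\cup\{v\}]$. This twin is unique, because $S[W]$ is twin-free. Fix one value $u$ of this function, and put $M=\{u\}\cup\{v:u(v)=u\}$.

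We claim that $M$ is a module. Otherwise some $w\notin W\cup M$ separates $u$ from some $v\in M$. Put $u'=u(w)$. Then
$$\sigma(vw)\ne\sigma(uw)=\sigma(uu')=\sigma(vu'),$$
so $v$ separates $u',w$. The only remaining possible twin pair in $S[W\cup\{v,w\}]$ is $v,w$, and this would make $u,u'$ twins in $S[W]$. So that restriction is twin-free, contradicting maximality.

The module $M$ has at least two points and is twin-free, so it contains a bad set $B$. Substituting the primitive map $S[B]$ for $u$ in $S[W]$ creates no twins. Thus $(W\setminus\{u\})\cup B$ gives a larger twin-free proper restriction, a contradiction. ∎

**Proof of Theorem A(1).** Let $S$ be minimal under restriction with $\mu(S)>k$, or with $\mu^*(S)>k$. Let *reduced* mean twin-free in the first case and primitive in the second.

By substitution and Lemma 1, $S$ is reduced, $\mu(S)>k$, and every reduced proper restriction has $\mu\le k$. By Lemma 9, every ladder of $S$ has at most $19k+2$ points.

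We may assume $n\ge8$. Applying Lemma 10 twice gives a partition $X=X_0\cup A\cup B$ with $S[X_0]$ reduced and $1\le|A|,|B|\le3$.

*Claim. For each $C\subsetneq A\cup B$, the set $X_0$ can be partitioned into at most $7k+2|C|$ ladders of $S[X_0\cup C]$.*

We use induction on $|C|$. If $S[X_0\cup C]$ is reduced, apply Lemma 8(1) and cut the ladders at the points of $C$.

Otherwise it has a twin pair $M$ in the first case, or a nontrivial module $M$ in the second. Since $S[X_0]$ is reduced, there are two possibilities.

* $X_0\subseteq M$. A point $c\in C\setminus M$ sees $X_0$ in one colour, so the partition for $C\setminus\{c\}$ works.
* $|M\cap X_0|\le1$. Choose distinct $u,c\in M$ with $c\in C$ and $M\cap X_0\subseteq\{u\}$. Take the partition for $C\setminus\{c\}$. If $u\in X_0$, make it a one-point ladder, which adds at most two parts. The point $c$ sees all other ladders exactly as $u$ does.

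This proves the claim.

Let $\mathcal P$ and $\mathcal Q$ be the partitions for $C=A$ and $C=B$. Each has at most $\ell=7k+6$ parts, and all parts are ladders of the twin-free map $S[X_0]$.

Suppose $P\in\mathcal P$ and $Q\in\mathcal Q$ share at least six points. By Lemma 7, they share the last point of $P$ or of $Q$, so there are at most $2\ell$ such pairs. Also, all but at most four points of $P\cap Q$ form a common interval with common labels. This interval is a ladder of both $S[X_0\cup A]$ and $S[X_0\cup B]$, and hence of $S$. Thus $|P\cap Q|\le19k+6$.

Summing over all pairs $P,Q$ gives
$$n\le6+5\ell^2+2\ell(19k+6)=(7k+6)(73k+42)+6.\qquad∎$$

## 5. Lower bounds

All reductions are from Vertex Cover. We write $\mathrm{vc}(G)$ for the vertex cover number. Let $G^\circ$ arise from $G$ by attaching a new degree-one vertex $u'$ to each vertex $u$.

### 5.1 Hardness of $h$ and $h^*$

We show that $h(G^\circ)=\mathrm{vc}(G)$. Deleting a vertex cover of $G$ from $G^\circ$ leaves components with at most two points. So $h(G^\circ)\le\mathrm{vc}(G)$ by Theorem B.

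Conversely, take a $k$-layering. Call $u\in V(G)$ *$i$-split* if one of $u,u'$ lies in layer $i$ and the other in a lower layer. For each edge $uv$, the bad set $\{u',u,v,v'\}$ meets its highest layer in exactly one point. So the split vertices form a vertex cover.

At most one vertex is $i$-split for each $i\ge1$. Suppose $u$ and $w$ both are. If $u$ lies in layer $i$, then $u'$ is adjacent to the whole layer. The layer is then $\{u\}$, a contradiction. The same applies to $w$. So $u',w'$ lie in layer $i$, and the lower point $u$ separates them, again a contradiction. Hence $\mathrm{vc}(G)\le k$.

If $G$ is connected with at least two vertices, then $G^\circ$ is primitive. Indeed, a module with at least two points contains $u$ exactly when it contains $u'$, and then it contains all neighbours of $u$. So $h^*(G^\circ)=\mathrm{vc}(G)$ as well.

### 5.2 Hardness of minimizing vertices

Let $G$ arise from a graph $G_0$ by placing four new vertices on every edge. Then $\mathrm{vc}(G)=\mathrm{vc}(G_0)+2|E(G_0)|$. Put $\nu=|V(G)|+\mathrm{vc}(G)$. We show that the least number of inner vertices needed to explain $G^\circ$ is $\nu$ or $\nu+1$. Taking $G_0$ to be two disjoint copies of the input graph then determines its vertex cover number.

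*Upper bound.* Assign each edge of $G$ to an end in a minimum vertex cover. Let $R_u$ consist of $u'$ and the other ends of the edges assigned to $u$.

For each $u\in V(G)$, create a vertex labelled 1 with children $u$ and $w_u$. Here $w_u=u'$ if $R_u=\{u'\}$. Otherwise $w_u$ is a new vertex labelled 0 with children $R_u$. Place a root labelled 0 above all vertices labelled 1. Since $G^\circ$ has no cycle of length at most four, each $R_u$ is independent and any two sets $\{u\}\cup R_u$ share at most one point. So this network explains $G^\circ$, with at most $\nu+1$ inner vertices.

*Lower bound.* In an explaining network, choose real weights $\omega(v)$ from the root downwards so that each inner vertex has label equal to the total weight of its ancestors, itself included. The common ancestors of $x,y$ are exactly the ancestors of $\mathrm{lca}(x,y)$. Hence
$$A=\sum_{v\text{ inner}}\omega(v)\,\mathbf 1_{\mathrm{cl}(v)}\mathbf 1_{\mathrm{cl}(v)}^{\mathsf T}$$
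*fits* $G^\circ$, meaning that it agrees with the adjacency matrix off the diagonal. It suffices to prove $\operatorname{rank}A\ge\nu$.

Let $C=\{u:A_{u'u'}=0\}$. For $u\in C$, deleting the rows and columns $u,u'$ lowers the rank by two. For $u\notin C$, pivoting on $A_{u'u'}$ removes $u'$, lowers the rank by one, and changes only $A_{uu}$. Thus
$$\operatorname{rank}A=|V(G)|+|C|+\operatorname{rank}A',$$
where $A'$ fits $G-C$. It remains to show that a matrix fitting an induced subgraph $J$ of $G$ has rank at least $\mathrm{vc}(J)$.

We use induction, discarding isolated vertices. Deleting a degree-one vertex and its neighbour lowers the rank by at least one and $\mathrm{vc}$ by at most one. If $J$ has minimum degree at least two, it consists of $e$ complete subdivided edges on at most $e$ original vertices. Then $\mathrm{vc}(J)\le3e$. The subdividing vertices give a block-diagonal submatrix with $e$ tridiagonal blocks, each of rank at least three. This completes the induction.

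### 5.3 Forcing clusters

Let $\mathcal F$ be a connected hypergraph on $U$ whose sets have size at least two. Assume that for any two points of $U$, some set contains exactly one of them.

For odd $L\ge3$, define a graph $H(\mathcal F,L)$ on $U$ and disjoint sets $Z_F=\{z_1,\dots,z_L\}$, one for each $F\in\mathcal F$. Each $z_i$ with $i$ odd is adjacent to all later points of $Z_F$ and to all of $F$. There are no other edges. Thus $Z_F$ is a ladder with alternating labels, and $F$ is the set of points below it.

**Lemma 11.** *$H(\mathcal F,L)$ is primitive.*

*Proof.* Let $M$ be a module with at least two points. If it contains $z\in Z_F$ and another point $y$, then $F\subseteq M$:

* For $y\in Z_F$, this follows from (L).
* For $y\notin F\cup Z_F$, a neighbour of $z$ in $Z_F$ separates $z,y$, and the first case applies.
* For $y\in F$, either $z$ has even index and its successor separates $z,y$, or $z$ has odd index and every other point of $F$ separates them.

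So $M$ always contains two points of $U$.

If $M$ meets $F$ and contains a point outside $F\cup Z_F$, then it contains $z_1,z_3$. It then contains $z_2$, and hence all of $F\cup Z_F$. Apply this first to a set containing exactly one of our two points, and then use connectivity. ∎

Lemma 8(2) now gives the following.

> **(F)** Let a twin-free map consist of $H(\mathcal F,L)$, with $L>19k$, and possibly further points that see every $Z_F$ in colour 0. Let a clean network with $r\le k$ explain it. Then for each $F$ there is a vertex $u_F$ with exactly two children: a pendant leaf $y_F\in Z_F$, and a vertex $w_F$ with $\mathrm{cl}(w_F)\setminus Z_F=F$.

### 5.4 Hardness of $r$ and $r^*$

Given an instance $(G_0,q)$, form $G=(V,E)$ by doubling every vertex and replacing every edge by $K_{2,2}$. Then $G$ has a vertex cover of size $2\,\mathrm{vc}(G_0)$. Moreover, every $C\subseteq V$ satisfies
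$$2|C|+|E(G-C)|\ge4\,\mathrm{vc}(G_0). \tag{2}$$
To see this, choose each vertex of $G_0$ independently, with probability half the number of its copies in $C$. The left side of (2) is four times the expected total number of chosen vertices and uncovered edges.

Let $U=V\cup\{a,b\}$. Let $\mathcal F$ consist of

* the pairs $ab$, $au$, $bu$ for $u\in V$, and $uv$ for $uv\in E$;
* the sets $auv$ and $abuv$ for $uv\in E$.

Let $\pi$ be the number of pairs in $\mathcal F$. Put
$$k=\pi+4|E|+|\mathcal F|-|U|+4q,$$
and let $H=H(\mathcal F,20k+1)$. We show that $r(H)\le k$ if and only if $\mathrm{vc}(G_0)\le q$. Since $H$ is primitive, the same then holds for $r^*$.

*Suppose $\mathrm{vc}(G_0)\le q$.* Take a minimal vertex cover $C$ of $G$ with $|C|\le2q$. Create the following vertices, all labelled 0:

* one for each pair in $\mathcal F$, with its two points as children;
* one for each triple $auv\in\mathcal F$ and each triple $abu$ with $u\in C$, with its three pairs as children;
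* one for each $abuv\in\mathcal F$, with children $auv$, $abu$, $bv$, where $u$ is an end of the edge lying in $C$.

Place a side carrying $Z_F$ above the vertex of each $F\in\mathcal F$, and a root labelled 0 above all these sides. Each pair of $\mathcal F$ has its own vertex as lca, and the other pairs of $U$ have the root. The network explains $H$, and (1) gives
$$r=\pi+4|E|+2|C|+|\mathcal F|-|U|\le k.$$

*Suppose $r(H)\le k$.* Apply (F), and restrict the network to $U\cup\{y_F:F\in\mathcal F\}$. Now $\mathrm{cl}(w_F)=F$. Call a vertex *low* if its cluster lies in $U$. Give each inner vertex the cost $\operatorname{outdeg}-1$, and let $\gamma$ be the total cost of the low inner vertices.

The vertices that are not low form a network with $|\mathcal F|$ leaves, and they have the additional arcs $u_Fw_F$. So they cost at least $2|\mathcal F|-1$. By (1),
$$k\ge\gamma+|\mathcal F|-|U|.$$

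For each low cluster $K$ with $|K|\ge2$, choose a lowest vertex with that cluster. Its children have smaller clusters, so it costs at least one.

Suppose $K\subseteq abuv$ with $uv\in E$ and $|K|\ge3$. Every pair in $K$ is a cluster, so uniqueness of lcas puts that pair inside the cluster of a child. Consequently such a triple costs at least two. The quadruple costs at least two, and at least three unless two of its triples are clusters.

Let $C$ be the set of $u$ for which $abu$ is a cluster. (Each such triple costs at least two, as all its pairs lie in $\mathcal F$.) For each edge $uv$ missing $C$, either $abuv$ costs at least three, or $buv$ is an additional cluster. Hence
$$\gamma\ge\pi+4|E|+2|C|+|E(G-C)|.$$
By (2), $\mathrm{vc}(G_0)\le q$.

### 5.5 Binary networks

The next lemma says that the clusters of a binary network are totally balanced. Compare [13].

**Lemma 12.** *In a binary network with unique lcas, there are no distinct leaves $v_1,\dots,v_m$ with $m\ge3$ such that every cyclically consecutive pair is the trace of a cluster on $\{v_1,\dots,v_m\}$.*

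*Proof.* Take a shortest such cycle and restrict the network to its leaves. Let $K$ be a cluster with $2\le|K|<m$. A maximal arc of the cycle outside $K$, together with its two neighbours in $K$, is again such a cycle. By minimality, $K$ is a consecutive pair.

Consider a lowest vertex whose cluster contains all $m$ leaves. By uniqueness of lcas, each of the $m\ge3$ consecutive pairs lies in the cluster of one of its two children. But each child contains at most one such pair. ∎

To *join* two vertices with clusters $A,B$ is to give them a new common parent. This parent is a minimal common ancestor of exactly the pairs in $(A\setminus B)\times(B\setminus A)$, and we say that it *covers* them. A network built by joins explains $S$ if every pair is covered exactly once and each join covers a single colour.

**Construction.** Let $T$ be a tree on $U$, with $s=|U|\ge3$. Order $U$ so that each point after the first has exactly one earlier neighbour. Consider $H(E(T),L)$ together with a set $Y$ of further points that see all ladders $Z_F$ in colour 0.

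1. Join the ends of each edge of $T$. Obtain each prefix of the order of size at least three by joining the previous prefix with an edge. These $2s-3$ joins cover every pair of $U$ once.
2. Suppose that $g$ further joins correctly cover the remaining pairs of $U\cup Y$, ending with a top vertex whose cluster is $U\cup Y$.
3. For each edge $F$, place a side carrying $Z_F$ above $F$, and join the top of that side to the current top vertex. This last join covers only pairs of colour 0.

By (1), the resulting binary network has
$$r=2s-3+g-|Y|. \tag{3}$$

**Proof of Theorem A(2).** Let $s=\lfloor k/3\rfloor\ge3$. Let $\mathcal F$ be the edge set of the cycle $1,2,\dots,s$, and let $H=H(\mathcal F,20k+1)$. By (F) and Lemma 12, $\beta(H)>k$. Since $H$ is primitive, $\beta^*(H)>k$ too.

A set $W$ of at most $s^2$ points meets some $Z_F$ in at most $s$ points. By symmetry let $F=\{1,s\}$. List $Y=W\cap Z_F$ in ladder order as $x_1,\dots,x_q$. Use the construction with the path $T=1,2,\dots,s$ and the order $2,3,\dots,s,1$. Then $U\setminus F$ is a prefix.

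For $i=q,\dots,1$, first join $x_i$ with $U\setminus F$, which covers pairs of colour 0. Then join the result with $U\cup\{x_{i+1},\dots,x_q\}$. This covers $\{x_i\}\times(F\cup\{x_{i+1},\dots,x_q\})$, all in colour $t(x_i)$.

Here $g=2q$, so (3) gives $r=2s-3+q\le k$. Hence $\beta^*(H[W])\le\beta(H[W])\le k$ for every such $W$. ∎

**Hardness of $\beta$ and $\beta^*$.** Let $(G,q)$ be an instance with $d$ vertices, none of them isolated. By taking three disjoint copies, assume that $q$ and $\mathrm{vc}(G)$ are multiples of three.

Let $T$ have a centre $o$ and a leg $o,a_{uv},b_{uv}$ for each ordered pair of adjacent vertices $u,v$. Put
$$U=V(T),\qquad s=|U|,\qquad m=4s,\qquad k=m(d+q+1)+2s.$$
Form $S$ by adding points $Y=\{x_1,\dots,x_m\}$ to $H(E(T),20k+1)$. The point $x_i$ sees $o,a_{uv},b_{uv}$ in the new colours $(i,o),(i,u),(i,v)$ respectively. All other new pairs have colour 0.

The map $S$ is primitive. Indeed, every point of $U\setminus\{y\}$ separates $x_i$ from another point $y$. So a module with two points contains two points of the graph, hence the whole graph by Lemma 11, and hence every $x_i$.

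*Suppose $C$ is a vertex cover with $|C|\le q$.* Order $U$ in the following groups:

1. the point $o$;
2. for each $u\in C$, the group of all $a_{uv}$;
3. for each $u\notin C$, the group of all $a_{uv}$ and $b_{vu}$;
4. for each $u\in C$, the group of all $b_{vu}$.

Every $a_{uv}$ precedes $b_{uv}$, so the construction applies. There are at most $d+q+1$ groups, and $x_i$ sees each group in one colour. Join $x_i$ successively with the prefixes that end the groups. Then combine the resulting clusters $U\cup\{x_i\}$ using $m-1$ joins. By (3), $\beta(S)\le k$.

*Suppose $\beta(S)\le k$.* Restrict a clean witnessing network to $U\cup Y$. By (F), every edge of $T$ is a cluster. Fix $i$, and for $y\in U$ put $T_y=\mathrm{cl}(\mathrm{lca}(x_i,y))\cap U$.

Each $T_y$ is connected in $T$, since a shortest path between two of its components would contradict Lemma 12. Any two of these subtrees intersect, since otherwise a shortest path between them, together with $x_i$, would contradict Lemma 12. By the Helly property of subtrees, they have a common point $y_0$.

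Unless $y_0=b_{uv}$, the subtree $T_{b_{uv}}$ contains $a_{uv}$. In that case a vertex labelled $(i,u)$ lies strictly below a vertex labelled $(i,v)$. For all edges $uv$ but at most one, this holds in both directions, so one of these two labels occurs on two different lcas.

Counting also the label $(i,o)$, at least $d+\mathrm{vc}(G)$ lcas have labels of the form $(i,\cdot)$. Each has out-degree two. Summing over $i$ and using (1) gives
$$k>m(d+\mathrm{vc}(G)-1)-s.$$
Thus $\mathrm{vc}(G)\le q+2$, and divisibility by three gives $\mathrm{vc}(G)\le q$. This completes the proof of **Theorem D**. ∎

## 6. Remaining questions

Theorem A shows that the obstructions for galled trees have bounded size over all colour sets. It does not decide whether the bound of eight known for graphs persists. I also do not know whether polynomially many points suffice for $h$ and $h^*$, or whether $\beta$ is NP-hard with only two colours.
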